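# Smoothing components of taut weighted homogeneous surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowler and Wahl counted the smoothing components of Milnor number 0 of weighted homogeneous surface singularities, the last cases being the types $\mathcal W,\mathcal N,\mathcal M$. We find all components of the deformation space, of any Milnor number, for these three types and for every other non-cyclic taut weighted homogeneous singularity. They are indexed by an explicit finite set, computed from the resolution graph. The main step extends Wahl's theorem on Basic Models to rational surfaces whose Picard group is not spanned by the curves at infinity. Eight further families appear, all of Milnor number 1 or 2.

## 1. Introduction

Let $(X,0)$ be a rational complex surface singularity. Every irreducible component of the base of its semi-universal deformation is a smoothing component, and so has a Milnor number $\mu$. For quotient singularities the components correspond to P-resolutions [KSB]. For cyclic quotients they are listed by continued fractions representing zero [C], [S1].

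The components with $\mu=0$, or $\mathbb Q$HD components, are also known. They occur only for weighted homogeneous singularities [BPSS], whose graphs are listed in [BS]. The graphs with a node of valency 3 form six families, $\mathcal W,\mathcal N,\mathcal M,\mathcal B^3_2,\mathcal C^3_2,\mathcal C^3_3$. Completing Fowler's thesis [F], Wahl [W] proved that every compactified $\mathbb Q$HD Milnor fibre of type $\mathcal W,\mathcal N,\mathcal M$ is a *Basic Model*, and deduced the number of $\mathbb Q$HD components.

For arbitrary $\mu$, work has centred on Kollár's conjectural extension of [KSB]. Park and Shin verify it for certain weighted homogeneous singularities in [PS1], where they also report joint work with Jeon on those having a $\mathbb Q$HD smoothing. In [PS4] they construct equations for the base space of any normal surface singularity. They prove there that the conjecture holds when every node has weight at least its valency plus 3, and that it fails in general. Our aim is an explicit list of the components, with no restriction on $\mu$ or on the central weight.

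Throughout, $X$ is **taut, weighted homogeneous, and not a cyclic quotient**. By Laufer's classification ([L]; see [S2]), $X$ is rational, and its graph has a central curve of self-intersection $-d\le-2$ and three arms $n_i/q_i$. The class contains all three-armed graphs with $d\geq3$, the six families above, the non-cyclic quotients, and many singularities which are not sandwiched.

The *weight* of a curve is minus its self-intersection. The *dual graph* $\Gamma$ has a central curve $C$ with $C^2=d-3$ and three numbered arms. The $i$th arm $E_{i1},E_{i2},\dots$, read from the centre, has weights $b_{ij}\ge2$ given by
$$n_i/(n_i-q_i)=[b_{i1},b_{i2},\dots]=b_{i1}-1/(b_{i2}-\cdots).$$

**Definition 1.1.** A *$\Gamma$ pair* $(Z,E)$ is a smooth projective rational surface with a normal crossing configuration $E$ of smooth rational curves, whose graph is identified with $\Gamma$. Put $\mu=\operatorname{rk}\operatorname{Pic}Z-\#E\geq 0$, and let $\bar Z$ be obtained by contracting the arms. The pair is

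- *affine* if $Z-E$ is affine;
- *minimal* if $K+C$ is nef on $\bar Z$;
- *very general* if every irreducible curve on $Z$ extends to every small deformation of the pair over a disc.

We use the same terms for any graph of this shape, taut or not. The $\Gamma$ surfaces of [W] are the pairs with $\mu=0$.

In Sections 4–8 we construct families of minimal pairs, again called *Basic Models*, with the following graphs. Here $p,q,r\geq0$, and $2^n$ stands for $n$ entries 2.

| Type | $d$ | $\mu$ | Arms of the dual graph |
|---|---|---|---|
| $\mathcal W$ | 4 | 0 | $[p+2,2^{r+1}],\ [q+2,2^{p+1}],\ [r+2,2^{q+1}]$ |
| $\mathcal N$ | 3 | 0 | $[q+2,p+2,2^{r+1}],\ [r+2,2^{q+2}],\ [2^{p+1}]$ |
| $\mathcal M$ | 2 | 0 | $[q+2,r+2,p+2,2^{q+2}],\ [2^{r+2}],\ [2^{p+1}]$ |
| $\mathcal B^3_2$ | 2 | 0 | $[p+2,3,2^{p+1}],\ [2^3],\ [2^3]$ |
| $\mathcal C^3_2$ | 2 | 0 | $[p+3,2^{p+1}],\ [2^5],\ [2^2]$ |
| $\mathcal C^3_3$ | 2 | 0 | $[p+3,2^{p+2}],\ [2^5],\ [2]$ |
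| $\mathcal N'$ | 2 | 1 | as for $\mathcal N$ |
| $\mathcal M'$ | 2 | 1 | $[q+2,p+r+3,2^{q+2}],\ [2^{r+2}],\ [2^{p+2}]$ |
| $\mathcal M''$ | 2 | 1 | $[q+r+3,p+2,2^{r+2}],\ [2^{q+3}],\ [2^{p+1}]$ |
| $\mathcal B'$ | 2 | 1 | $[p+3,2^{p+1}],\ [2^3],\ [2^3]$ |
| $\mathcal C'$ | 2 | 1 | $[p+q+4,2^{p+2}],\ [2^4],\ [2^{q+2}]$ |
| $\mathcal C''$ | 2 | 1 | $[q+3,2^{p+1}],\ [p+2,2^3],\ [2^{q+2}]$ |
| $\mathcal H_3(h)$ | 3 | 1 | arm $l$ is $[\,2+\sum_i h_{il},\ 2^{\,1+\sum_i h_{li}}\,]$ |
| $\mathcal H_2(h)$ | 2 | 2 | as for $\mathcal H_3(h)$ |

In the last two rows, $h$ is a $3\times3$ matrix of non-negative integers with at most one non-zero entry in each row. For $\mathcal H_3$ its diagonal is zero. For $\mathcal H_2$, either its diagonal is zero or its non-zero entries lie in one column. Each such matrix gives one Basic Model.

In the other rows, a Basic Model is specified by the parameters and a numbering of the three arms. For $\mathcal C^3_2$ these data give two complex conjugate models. Two specifications give the same model exactly when they differ by one of the following:

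- for $\mathcal W$, a cyclic rotation of the arms and of $p,q,r$;
- for $\mathcal N,\mathcal N'$ with $p=0$, the exchange of the first two arms and of $q,r$;
- for $\mathcal B^3_2,\mathcal B',\mathcal M'$, the exchange of the last two arms (and of $p,r$ for $\mathcal M'$).

**Theorem 1.2.** *The Basic Models are mutually disjoint, non-empty, irreducible families of minimal pairs, each stable under small deformation. Every very general minimal pair with three arms, $d\ge2$, and $|2K+E|=\emptyset$ belongs to one of them.*

To count components, we lower the weights of $\Gamma$. Consider arrays $k=(k_{ij})$ of integers with $0\le k_{ij}\le b_{ij}$, and write $|b-k|=\sum(b_{ij}-k_{ij})$. A chain $k_i=(k_{i1},k_{i2},\dots)$ is a *zero chain* if it blows down to $(0)$.

Call $k$ *definite* if its three chains are negative definite. In that case put $\theta_i=1/[k_{i1},k_{i2},\dots]$. Let $X(k)$ be the weighted homogeneous singularity with central weight $d-3+\sum\lceil\theta_i\rceil$ and an arm $1/(\lceil\theta_i\rceil-\theta_i)$ for each non-integral $\theta_i$. Its dual graph $\Gamma(k)$ is found by giving the arms of $\Gamma$ the weights $k$ and blowing down $-1$ curves in the arms. On the graph with weights $k$, adjunction determines rational numbers $c_0,c_{ij}$ such that
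$$K+c_0C+\sum c_{ij}E_{ij}$$
has degree 0 on every curve of the graph. Recall that a singularity is of *class T* if it is a rational double point or a cyclic quotient $mn^2/(mna-1)$ with $(a,n)=1$.

**Theorem 1.3.** *The irreducible components of the base space of $X$ are in one-to-one correspondence with the following data.*

1. *Arrays $k$ of three zero chains, omitting when $d=2$ those with $k_{i1}<b_{i1}$ for all three $i$. Here $\mu=|b-k|-2$.*
2. *Definite arrays $k$ such that $X(k)$ is of class T, and $c_{ij}<1$ whenever $k_{ij}<b_{ij}$. Here $\mu$ is $|b-k|$ plus the Milnor number of the $\mathbb Q$-Gorenstein smoothing of $X(k)$.*
3. *Definite arrays $k$, together with a Basic Model having graph $\Gamma(k)$. Here $\mu$ is $|b-k|$ plus the value in the table.*

The value $\mu=0$ occurs only in (3), with $k=b$. Reading the first six rows, we recover the counts of Fowler and Wahl, which our proof does not use.

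**Corollary 1.4** ([F], [W])**.** *The singularities $\mathcal W(p,p,p)$, $\mathcal N(q+2,q,0)$, $\mathcal M(r+1,q,r)$ and $\mathcal C^3_2(p)$ have two $\mathbb Q$HD components. The other members of the six families have one.*

The three valency 4 families of [BS] are not taut and are not treated here. Remark 9.3 shows that Theorem 1.2 fails without its hypothesis on $2K+E$.

As in [BS] and [W], the method is to locate $-1$ curves and blow down. The passage to a minimal pair is a form of Miyanishi's almost minimal model [M]. For $d=2$, where most of the work lies, we use an adjoint linear system in the manner of [MM]. It gives a canonical blow-down, and Riemann–Roch shows that at most two points are blown up to get back to $Z$.

## 2. Pairs and smoothings

Let $P_i\in C$ be the points where the arms attach, and let $P_0$ be another point. Put
$$D=(d-3)P_0+\sum(1-q_i/n_i)P_i,\qquad \Delta=\sum(1-1/n_i)P_i,\qquad \chi=\deg(K_C+\Delta).$$
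Then $\deg D>0$, and the graded ring of $X$ is $R_X=\bigoplus_{j\geq0} H^0(C,\lfloor jD\rfloor)$. Rationality means that $H^1(\lfloor jD\rfloor)=0$ for $j\ge0$.

The pair $(\bar Z,C)$ is purely log terminal (plt), with $C|_C\sim D$ and $(K+C)|_C=K_C+\Delta$. In particular, $(Z,E)$ is affine exactly when $C$ is ample on $\bar Z$, that is, when every curve meets $E$.

**Lemma 2.1.** *$T^1_X$ has only negative weights. On any smooth projective surface $Z$ containing a configuration $E$ of type $\Gamma$, one has $H^0(\bar Z,2K+C)=0$, and $\Omega^1(\log E)\otimes K$ has no non-zero section near $E$.*

*Proof.* The vector fields of weight $j$ on $X-\{0\}$ form a sheaf $\mathcal S_j$ on $C$. Separating those tangent to the orbits gives
$$0\to\mathcal O(\lfloor jD\rfloor)\to \mathcal S_j\to\mathcal O(\lfloor jD-K_C-\Delta\rfloor)\to0 .$$
The sum of the $\mathcal S_j$ for $j\ge0$ is the direct image of the sheaf $\mathcal S$ of logarithmic vector fields on the minimal resolution. Tautness gives $H^1(\mathcal S)=0$ ([L]; see also [PS3]), so $H^1(\mathcal S_j)=0$ for $j\ge0$. Since $T^1_X$ embeds in $H^1(X-\{0\},\Theta)$, the first assertion follows.

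Serre duality now gives
$$H^0(\lfloor m(K_C+\Delta)-jD\rfloor)=0\qquad(m=1,2;\ j\ge0).\tag{1}$$
The leading term along $C$ of a section of $2K+C$ lies in one of these spaces, with $m=2$. In orbifold charts, $\Omega^1(\log C)|_C$ is an extension of $\mathcal O_C$ by $\Omega^1_C$. So the leading term of a section of $\Omega^1(\log E)\otimes K$ gives a non-zero element of one of the spaces (1) as well. ∎

We use Pinkham's theorem in the following form ([P]; [Lo], Appendix). The negative weight part $\mathfrak B$ of the base space is an affine scheme with good $\mathbb C^*$-action. It is a fine moduli space for graded algebras $R$ equipped with a non-zero-divisor $t$ of degree 1 and an isomorphism $R/tR\cong R_X$. Along $t=0$, the surface $\operatorname{Proj}R$ resolves to a configuration of type $\Gamma$.

By Lemma 2.1, $\mathfrak B$ is the whole base space. Let $\mathfrak B^0$ be the dense open set over which the fibres are smooth.

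**Proposition 2.2.** *The $\mathbb C^*$-orbits in $\mathfrak B^0$ correspond, compatibly with families, to the affine $\Gamma$ pairs. The Milnor number is the number $\mu$ of Definition 1.1.*

*Proof.* A point of $\mathfrak B^0$ gives a surface $Z$ in which $Z-E$ is the Milnor fibre. The latter has $b_1=0$, so $H^1(\mathcal O_Z)=0$. Lemma 2.1 gives $|2K|=\emptyset$, so $Z$ is rational. Comparing Euler characteristics identifies $\mu$.

Conversely, take an affine pair. The sequences
$$0\to\mathcal O((j-1)C)\to\mathcal O(jC)\to\mathcal O_C(\lfloor jD\rfloor)\to0$$
on $\bar Z$ show inductively that $H^1(jC)=0$ for $j\geq0$. Thus $R=\bigoplus H^0(jC)$ satisfies $R/tR\cong R_X$. An isomorphism respecting the three points $P_i$ is unique up to $\mathbb C^*$. ∎

The pairs lying outside a countable union of nowhere dense subvarieties of $\mathfrak B^0$ are very general.

**Lemma 2.3.** *A very general $\Gamma$ pair with no $-1$ curve disjoint from $E$ is affine.*

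*Proof.* Suppose an irreducible curve $B$ misses $E$. Then $B^2<0$ by the index theorem, and $H^1(\mathcal O_B(B))\ne0$ because $B$ is not a $-1$ curve. By Lemma 2.1 and duality, $H^2$ vanishes for both $\Theta(-\log E)$ and $\Theta(-\log E)(-B)$. So the pair is unobstructed, and $H^1(\Theta(-\log E))\to H^1(\mathcal O_B(B))$ is onto. Hence $B$ fails to extend to some deformation, a contradiction. ∎

## 3. Free curves and cuts

A $-1$ curve not in $E$ is *free* if it meets $E$ exactly once, on an arm. The pull-back of $K+C$ from $\bar Z$ is $K_Z+C$ plus a combination of the arms with coefficients in $[0,1)$. We use the cone and contraction theorems for surfaces, and the description of plt surface pairs, from [KM].

**Lemma 3.1.** *Let $A\subset\bar Z$ be an irreducible curve with $A^2<0$ and $(K+C)\cdot A<0$. Its strict transform is a $-1$ curve which is free or disjoint from $E$.*

*Proof.* The form of the pull-back shows that the strict transform has negative canonical degree, so it is a $-1$ curve. It also shows that this curve misses $C$ on $Z$. Contracting $A$ gives a plt pair. The inverse image in $Z$ of its boundary is therefore a normal crossing tree, and $A\cdot E\le1$. ∎

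**Lemma 3.2.** *A minimal pair satisfies*

$(*)$ *every $-1$ curve $A\not\subset E$ disjoint from $C$ has $A\cdot E\ge2$.*

*Conversely, a pair with three arms satisfying $(*)$ is minimal, provided $\mu>0$ or $\chi\ge0$.*

*Proof.* The first statement follows from the form of the pull-back. For the second, consider a $(K+C)$-negative extremal ray. Its contraction is not birational, by Lemma 3.1. It is not to a point, since then $\mu=0$ and $\chi<0$. So it is a ruling with $C$ as a section. A fibre of $Z$ containing an arm then contains a $-1$ curve violating $(*)$. ∎

The proviso holds throughout the table, since an arm of length $s$ has $n_i\geq s+1$. The next lemma is an argument of Wahl [W], in our setting.

**Lemma 3.3.** *Let $(Z,E)$ be minimal, and let $Z\to V$ be a sequence of blow-downs which is an isomorphism near $C$. Each centre is a singular point of the image of $E$ at that stage.*

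*Proof.* Otherwise the inverse image of the centre, together with the one branch of $E$ through it (if any), is a normal crossing tree. It contains an exceptional $-1$ curve $A$, necessarily not in $E$. By $(*)$, $A$ meets $E$ in two different connected parts of the rest of the tree. One of these does not contain the branch, so $E$ is disconnected. ∎

A *tower* of height $h$ on a smooth curve $B$ is obtained by blowing up a point of $B$ and then, $h-1$ more times, the point above it on the strict transform of $B$. The last exceptional curve, the *top*, is a $-1$ curve meeting $B$. The others are $-2$ curves. A curve transversal to $B$ at the point meets the first exceptional curve, the *bottom*.

Suppose a centre in Lemma 3.3 is an ordinary node $B\cap B'$. Its inverse image is a chain from $B$ to $B'$. Since $E$ is connected, exactly one curve of the chain is not in $E$, and it is the only $-1$ curve of the chain. Following [tDP], we call this a *cut*. It attaches a possibly empty chain of $E$ to each of $B$ and $B'$. Uniqueness of the $-1$ curve gives two rules:

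- If a cut raises the weight of $B$ by at least 2, then it raises that of $B'$ by exactly 1 and attaches a non-empty chain to $B'$.
- A cut attaching nothing to $B$ is a tower on $B$. If its height is $h$, it raises the weights of $B,B'$ by $h,1$ and attaches $[2^{h-1}]$ to $B'$.

From now on we write $N_i=E_{i1}$, and $a_i$ for its weight on $Z$. Images of curves keep their names. Through Section 8, the pair is minimal and has three arms.

## 4. Basic Models with $d\ge3$

For $\mu=0$, compare [W] and [PS2].

### 4.1. The case $d=3$

The system $|C|$ is a ruling with three disjoint sections $N_i$. Each singular fibre has a $-1$ curve meeting at most one of them, because a $-1$ curve which is alone in its fibre is multiple. Contracting such curves, we reach a ruled surface with three disjoint sections, which is $\mathbb P^1\times\mathbb P^1$.

The image of $E$ consists of $C$, the sections, and $s$ further fibres. By Lemma 3.3, $Z$ is obtained by cuts. As $E$ is a tree, exactly two of the three nodes on each further fibre are cut. If the remaining node is on $N_i$, the fibre is $E_{i2}$. Counting curves gives $\mu=s-2$, so $s$ is 2 or 3.

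Suppose $s=3$. No chain can be attached to a section. Hence the cut at $E_{i2}\cap N_l$ is a tower on $N_l$, of height $1+h_{il}$, say. At most one chain is attached to $E_{i2}$. This is $\mathcal H_3(h)$, with the cross-ratio of the four fibres as parameter.

Suppose $s=2$, with fibres $E_{12},E_{22}$. The only cut on $N_1$ is a tower of height $a_1=q+2$, and it attaches $[2^{q+1}]$ to $E_{22}$. Likewise the cut on $N_2$ is a tower of height $r+2$, attaching $[2^{r+1}]$ to $E_{12}$. The two cuts along $N_3$ must then be towers on the fibres, and at most one attaches a chain to $N_3$. Let them have heights $p+1$ on $E_{12}$ and 1 on $E_{22}$. This is $\mathcal N(p,q,r)$.

These pairs satisfy $(*)$. This is clear for exceptional curves. For $i\ne l$, the class $K+2C+N_i+N_l$ is represented by an effective exceptional divisor. So any other $-1$ curve missing $C$ meets each $N_i+N_l$, and hence meets $E$ at least twice.

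### 4.2. The case $d\geq4$

Blowing up $d-3$ general points of $C$ gives a minimal pair as in 4.1, with $\mu\geq d-3$. Hence $d=4$. Then $|C|$ maps $Z$ to $\mathbb P^2$, and the $N_i$ become lines.

The $N_i$ are not concurrent. Otherwise, blow up their common point. If the exceptional curve is not in $E$, there are no more centres. If it is in $E$, one of its three nodes is not cut. Either way some $N_i$ has weight 0.

So the three nodes $N_i\cap N_l$ are cut. Each line must gain weight at least 3, hence at least 2 from one of its cuts. By the two rules, the cuts are towers of heights $p+2,q+2,r+2$, one on each line, arranged cyclically. This is $\mathcal W(p,q,r)$. It satisfies $(*)$, since every non-exceptional curve meets $C$.

## 5. How to blow down when $d=2$

Assume now that $d=2$ and $|2K+E|=\emptyset$. Contract $C$. Then $N=N_1+N_2+N_3$ consists of three curves through one point $O$, and has trivial dualizing sheaf. Since the surface is rational, $|K+N|$ has a unique member $G$, and $G$ is disjoint from $N$.

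If $G$ is not nef, a component on which it is negative is a $-1$ curve. Contract it and repeat. We cannot arrive at a nef $G\ne0$. For then $G^2=K\cdot G\geq 0$, and Riemann–Roch gives $h^0(2K+N)=h^0(K+G)\ge1$. Such a section pulls back to a section of $2K+N+C$ on $Z$, contrary to hypothesis.

We thus obtain a surface $V$ with $K_V+N\sim0$. It is canonical, being the contraction of $C$ and of the support of $G$.

Let $s$ be the number of arms of length at least 2. For each of them, let $u_i\subset V$ be the image of $E_{i2}$, and $U_i$ the image of $E_{i2}+E_{i3}+\cdots$. Put $U=\sum U_i$. Then $K_V\cdot u_i=K_V\cdot U_i=-1$. Condition $(*)$ implies

$(**)$ *every $-1$ curve of $V$ not in $N+U$ meets $U$.*

Conversely, suppose $Z$ is constructed from such a $V$ by blowing up $O$ and points off $N$. Assume that $(**)$ holds, and that $(*)$ holds for the exceptional curves. Then $(*)$ holds. Indeed, any other $-1$ curve $A\not\subset E$ missing $C$ has $N\cdot A=1+G\cdot A$. If $A\cdot E\le1$, it misses $G$ and descends to a curve violating $(**)$. This proves minimality of all the models constructed below.

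**Proposition 5.1.** *After renumbering the arms, one of the following holds.*

- **Case I.** *$s=2$, and $U$ is a normal crossing tree. The only centre on $V-\{O\}$ is the point $U_1\cap U_2$, which lies on $u_1$ and $u_2$.*
- **Case II.** *$s=3$, and $U$ is a normal crossing tree. The centres on $V-\{O\}$ are the point $U_1\cap U_2$, lying on $u_1$ and $u_2$, and the point $U_1\cap U_3$, lying on $u_3$.*
- **Case III.** *$s=3$. Apart from $O$, there is a single blow-up, at an ordinary triple point $x$ of $u_1+u_2+u_3$. Its exceptional curve is not in $E$.*

*In each case $U_i$ is a chain, consisting of the $-1$ curve $u_i$ followed by $-2$ curves.*

*Proof.* The class $K+E$ is nef plus non-zero effective, so $h^2(2K+E)=0$. Riemann–Roch gives $K\cdot(K+E)\le h^0(2K+E)=0$.

Consider each centre other than $O$, including infinitely near ones, and let $m$ be the multiplicity there of the image of $E$. Put $\nu=m-1$ if the exceptional curve is in $E$, and $\nu=m$ otherwise. By Lemma 3.3, $\nu\ge1$. At a *last* centre, with no other infinitely near to it, $\nu=m\ge2$. Computing $K\cdot(K+E)$ and $p_a(E)=0$ from $V$ gives
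$$\sum(\nu-1)\le s-1,\qquad \sum\binom\nu2=\sum_i p_a(U_i)+\sum_{i<l}U_i\cdot U_l.\tag{2}$$
Each $u_i$ passes through a centre, since $K_Z\cdot E_{i2}\ge0$. It follows that $s\ge2$, and that at most $s-1$ points of $V-\{O\}$ are blown up.

If $s=2$, both $u_i$ pass through the one point, and the second sum in (2) is 1. This gives Case I.

Let $s=3$. If just one point is blown up, it lies on all three $u_i$, so the second sum is at least 3. Then one $\nu$ equals 3 and the others equal 1. The first blow-up has $\nu\ge2$, so it is also the last, and $m=3$. This is Case III.

If two points are blown up, the second sum is 2. Two of the $u_i$, say $u_1$ and $u_2$, pass through the same point, so $(U_1+U_2)^2\ge0$. Suppose $U_3$ missed $U_1+U_2$. The centre on $u_3$ would force $p_a(U_3)\ge1$, hence $U_3^2>0$, contradicting the index theorem. So we may assume $U_3$ meets $U_1$, and the remaining terms in (2) vanish. This is Case II.

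In Cases I and II the blow-ups are cuts. The last assertion follows in all cases from the shape of $E$ and adjunction. ∎

We use repeatedly the following remark. In a blow-down of $V$ contracting no $N_i$, each $-1$ curve contracted meets $N$ once. So the blow-ups are towers on $N$, at smooth points of $N$.

## 6. Case I

Write $U_i=u_i+\rho_i+T_i$, where $\rho_i$ is the second curve, if there is one, and the *tail* $T_i$ is the rest. The curve $F=u_1+u_2$ is a fibre of a ruling of $V$. The curves $N_1,N_2,\rho_1,\rho_2$ are sections, while $N_3$ and the tails are vertical. The next lemma is the only place in the proof of Theorem 1.2 where the pair must be very general.

**Lemma 6.1.** *Every vertical $-2$ curve $B\neq N_3$ lies in a tail.*

*Proof.* Suppose not. The components of $U+B$ are independent in $\operatorname{Pic}V$. Indeed, intersecting a relation with the $N_i$ removes the $u_i$, and a further irreducible curve cannot lie in the span of the negative definite configuration $U-u_1-u_2$. Hence $H^0(\Omega^1(\log(U+B)))=0$.

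On the blow-up of $V$ at $O$ we have $-K=2C+N$. Therefore
$$\Omega^1(\log(C+N+U+B))\otimes K\subset\Omega^1(\log(U+B)),$$
and by duality $H^2(\Theta(-\log(C+N+U+B)))=0$. So there is a deformation keeping $C+N+U$ to which $B$ does not extend. Performing the cut in this family contradicts very generality. ∎

The fibre containing $N_3$ consists of $N_3$ and towers on it, of total height $a_3-1\geq 1$. By $(**)$ and Lemma 6.1, the bottom of each tower meets some $\rho_i$. So we may assume that $\rho_1$ exists.

Every other singular fibre is a chain $[1,2^t,1]$ from $N_1$ to $N_2$. Number its components $0,\dots,t+1$, and let $\rho_i$ meet component $\pi_i$. For $F$ we have $t=0$, $\pi_1=0$, $\pi_2=1$. For any other chain, $(**)$ and Lemma 6.1 leave two possibilities:

- $t=0$, and $\rho_1,\rho_2$ meet different components;
- the $-2$ curves form a tail $T_i$, so that $\pi_i\in\{1,t\}$, and the other $\rho$, if it exists, meets an end.

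Blow up $O$, contract the fibre of $N_3$ onto $C$, and contract each chain onto the component meeting $\rho_1$. The sections $N_1,N_2,\rho_1$ stay disjoint. We reach $\mathbb P^1\times\mathbb P^1$, where they are $y=\infty,0,1$, and $C$ is $z=\infty$. Summing over the chains, including $F$,
$$(a_1,a_2)=\sum(\pi_1,\ t+1-\pi_1).\tag{3}$$

### 6.1. Only $\rho_1$ exists

The only possible chain besides $F$ contains $T_1$. Since $a_1\ge2$, it is present and has $\pi_1=t=q+2$. Then $a_2=2$. There is one tower on $N_3$, of height 1, so $a_3=2$. The cut is a tower on $u_1$, of some height $r+1$. This is $\mathcal M(0,q,r)$, and there are no moduli.

### 6.2. Both $\rho_i$ exist

Now the cut is a single blow-up. The image of $\rho_2$ is a graph $y=g(z)$, and $g$ has order $\pi_2-\pi_1\ne0$ at each chain. In particular, $F$ is a simple zero. As $\rho_1$ and $\rho_2$ are disjoint on $V$, the function $g$ takes the value 1 only at $\infty$. Its degree is 1 if they meet different towers on $N_3$, and 2 if they meet the same one.

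If $\deg g=1$, there is one chain besides $F$, and it has $\pi_2=\pi_1-1$. Either $\pi_2=0$ or $\pi_1=t+1$. By (3), $a_1=1$ or $a_2=1$, which is impossible.

So $\deg g=2$. The bottom of the common tower is not in $E$, so its height is 1 and $a_3=2$. There is a second simple zero, and either two simple poles or a double pole.

Suppose the poles are simple. Without tails, (3) gives $(a_1,a_2)=(2,2)$. A tail $T_i$ at the second zero adds its length to $a_i$. A tail $T_i$ at a pole adds its length to $a_{3-i}$. If no tail lies at the zero, we get $\mathcal N'(0,q,r)$, where $T_1,T_2$ have lengths $r,q$. Otherwise, say $T_1$ lies at the zero. We get $\mathcal M''(0,q,r)$, where the lengths are $r+1,q$.

At a double pole $t=2$, so the chain contains a tail, say $T_2$, and contributes $(3,0)$ to (3). The tail $T_1$, of length $p\ge0$, lies at the zero. This is $\mathcal C^3_3(p)$.

The sole condition on the positions is that the two zeros and the two poles have the same sum. Reversing the contractions, we see that each family exists, is irreducible, and satisfies $(**)$.

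## 7. Case II

Write $U_1=u^0+u^1+\cdots$, with $u^0=u_1$, and let $u_3$ meet $u^j$. Contracting $u_2$ and $u_3,u^j,\dots,u^1$ turns $u_1$ into a $+1$ curve. This gives a map $V\to\mathbb P^2$ under which $u_1$ becomes a line $\ell$ and the $N_l$ become lines through $O$.

The surface $V$ is obtained by towers on $N_l$ of total height $a_l$. The towers at $\ell\cap N_2$ and $\ell\cap N_3$ have heights 1 and $j+1$. There is none at $\ell\cap N_1$.

Let $\rho_1,\rho_2,\rho_3$ be the curves following $u^j,u_2,u_3$ in their chains, when they exist, and let $T_i$ be the remaining tails. Each $\rho_i$ is a line, and all three of its points on $N$ are blown up. Any two $\rho_i$ meet on $N$, since they are disjoint on $V$.

By $(**)$, each tower off $\ell$ lies at a point of some $\rho_i$. If its height exceeds 1, then its $-2$ curves form $T_i$, and no other $\rho$ passes through the point. Conversely, these conditions imply $(**)$.

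Choose affine coordinates $x_l$ on $N_l-\{O\}$ so that the lines missing $O$ are the triples with $x_1+x_2+x_3=0$, and $\ell=(0,0,0)$. Then:

- $\rho_2=(\xi,0,-\xi)$, with $\xi\ne0$.
- $\rho_3$ can exist only if $j=0$, and is $(\eta,-\eta,0)$, with $\eta\ne0$.
- $\rho_1$ can exist only if $j\le1$. For $j=1$ it is $(\zeta,-\zeta,0)$, with $\zeta\neq0$. For $j=0$ it has no zero coordinate.

The line $\rho_1$ must exist. Otherwise $a_2\ge2$ requires $\rho_3$, so $j=0$, and then $a_3\ge2$ requires $\rho_2$. These two lines can share only their first coordinate, which gives $a_1=1$.

It follows that the two cuts are towers on $u^0$ and $u^j$. Let their heights be $h$ (at $u_2$) and $h'$ (at $u_3$). We have $h=1$ if $\rho_2$ exists, and $h'=1$ if $\rho_3$ exists.

**$j=1$.** If $\rho_2$ existed, it would share its first coordinate with $\rho_1$, and again $a_1=1$. So there is only $\rho_1$, and its tail lies in a tower on $N_1$ of height $q+2$. With $h=r+1$ and $h'=p\geq1$, this is $\mathcal M(p,q,r)$.

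**$j=0$, only $\rho_1$.** Again $T_1$ lies in a tower on $N_1$ of height $q+2$. With $h=r+1$ and $h'=p+1$, this is $\mathcal M'(p,q,r)$.

**$j=0$, with $\rho_1$ and one other line, say $\rho_2$.** They cannot share the first coordinate, as $a_1\geq2$. After scaling, $\rho_2=(1,0,-1)$ and $\rho_1=(\zeta,1-\zeta,-1)$. The tail $T_2$, of length $q\geq 0$, lies on $N_1$. Put $h'=p\geq1$. If $T_1$ has length $r\geq0$ and lies on $N_2$, we get $\mathcal N'(p,q,r)$. If it has length $r+1$ and lies on $N_1$, we get $\mathcal M''(p,q,r)$.

**$j=0$, all three lines.** We may take $\rho_2=(1,0,-1)$ and $\rho_3=(1,-1,0)$. Then $a_1\ge2$ forces $\rho_1=(2,-1,-1)$. The only tail is $T_1$, of length $p\geq0$, on $N_1$. This is $\mathcal B^3_2(p)$.

Each of these arrangements is either unique or depends on one parameter in an open subset of a line.

## 8. Case III

The curve $u=u_1+u_2+u_3$ is nef, has $u^2=3$, and has trivial dualizing sheaf. The unique member of $|K+u|$ misses $u$, so its support is negative definite. It contracts as in Section 5.

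We obtain $V\to S$, where $S$ is a weak del Pezzo surface of degree 3 and $-K_S\sim u\sim N$. The $N_l$ and $u_i$ are lines of $S$, forming two tritangent trios. The blow-ups are towers on $N$, away from $u$.

Write $U_i=u_i+\rho_i+T_i$ as before. Each $\rho_i$ is a line of $S$ whose point on $N$ is blown up. The $-2$ curves of $S$ miss $N$, so a tail either lies in a tower or consists of $-2$ curves of $S$. As in Section 7, condition $(**)$ says two things. Every tower lies at a point of some $\rho_i$. If its height exceeds 1, it consists of $T_i$ and the top, and no other $\rho$ passes through the point.

### 8.1. The lines of $S$

We use the classical description of the 27 lines ([Do], Chapters 8 and 9). The group $W(E_6)$ is transitive on configurations consisting of an ordered tritangent trio and a second trio sharing no line with it. The roots orthogonal to the six lines form a system of type $A_2$. In our case it contains all $-2$ curves of $S$.

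Each positive system of $A_2$ containing the $-2$ curves determines a map $S\to\mathbb P^2$. It takes the $N_l$ and $u_i$ to lines, and blows up the six points $N_l\cap u_i$ with $l\ne i$. Let $e_{li}$ be the exceptional curves and $H$ the class of a line. The simple roots are
$$\alpha=H-e_{12}-e_{23}-e_{31},\qquad\beta=H-e_{21}-e_{32}-e_{13}.$$
Call $e_{li}$ *even* if it occurs in $\alpha$, and *odd* otherwise. The remaining 21 line classes are as follows.

- The three classes $v_i=H-e_{lm}-e_{ml}$, where $\{i,l,m\}=\{1,2,3\}$. The line $v_i$ meets $u_i$ and $N_i$, and is orthogonal to $\alpha,\beta$.
- Three *translates* of each $e=e_{li}$, all meeting $u_i$ and $N_l$. They are $e,e+\alpha,e+\alpha+\beta$ if $e$ is even, and $e,e+\beta,e+\alpha+\beta$ if $e$ is odd. Give them levels $0,1,2$.

Direct computation shows that translates of two different $e$'s of the same parity meet exactly when their levels differ. For opposite parities, they meet exactly when their levels add up to 2. The line $v_i$ meets the other $v$'s and the translates of $e_{lm},e_{ml}$, and no other translates.

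Use coordinates on the $N_l$ as in Section 7, with origin at a line through $x$. Then $N_l\cap u_i$ has coordinate $\gamma_lm_i$. Here the $\gamma_l$ are non-zero with sum 0, and the $m_i$ are distinct. The vector $\gamma$ is determined up to scale, and $m$ up to scale and translation. Every such choice gives a surface $S$. The classes $\alpha$ and $\beta$ are effective exactly when, respectively,
$$\gamma_1m_2+\gamma_2m_3+\gamma_3m_1=0,\qquad \gamma_1m_3+\gamma_2m_1+\gamma_3m_2=0.\tag{4}$$
If $\rho_1=v_1$, its point on $N_1$ must be off $u_1$. This is the open condition
$$\gamma_1m_1+\gamma_2m_3+\gamma_3m_2\ne0,\tag{5}$$
and similarly for the other $v_i$.

### 8.2. Two of the $\rho_i$ meet on $S$

They must meet on $N$. After renumbering and choosing the positive system, they are $\rho_2=e_{12}$ and $\rho_3=e_{13}+\alpha+\beta$. Neither has a tail in their common tower.

A $-2$ curve meeting $\rho_2$ would be $\alpha$ or $\alpha+\beta$, and both have negative intersection with $\rho_3$. So $T_2$ is empty, and by symmetry so is $T_3$. Every translate of $e_{21}$ or $e_{31}$ meets $\rho_2$ or $\rho_3$, at a point off $N$. Hence $\rho_1=v_1$, with a tower of height $p$, where $p=0$ means that $\rho_1$ is absent. This is $\mathcal B'(p)$.

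In the plane, $\rho_3$ is a conic, which must be tangent to $N_1$. Taking $m_1=0$, the condition is
$$(\gamma_1-\gamma_2)m_2+\gamma_2m_3=0.$$
This is an irreducible curve in the space $\mathbb P^1\times\mathbb P^1$ of parameters $(\gamma,m)$. Its general point satisfies (5) and neither equation (4). So the family is non-empty and irreducible.

### 8.3. The $\rho_i$ are disjoint, and some tail survives on $S$

We may take the tail to be $T_2$, with $\rho_2=e_{12}$. Its first curve is $\alpha$ or $\alpha+\beta$. In the latter case it is the only $-2$ curve, and reflecting the positive system in $\beta$ turns it into $\alpha$.

The other $\rho_i$ miss both $e_{12}$ and $\alpha$. So $\rho_3$ can only be $e_{13}$, and $\rho_1$ can only be $v_1$ or $e_{21}$.

Suppose $T_2=\alpha$, and let the tower at $\rho_3$ have height $q\geq0$. If $\rho_1=v_1$, with a tower of height $p+1$, we get $\mathcal C'(p,q)$. If $\rho_1=e_{21}$, with a tower of height $p\geq0$, we get $\mathcal C''(p,q)$. The first equation (4) defines an irreducible curve of parameters, whose general point satisfies (5).

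Suppose $T_2$ consists of $\alpha$ and $\beta$. Then the only other possible line is $\rho_1=v_1$, with a tower of height $p\geq0$. This is $\mathcal C^3_2(p)$. The equations (4) have two solutions,
$$\gamma=m=(1,\omega,\omega^2),\qquad \omega^2+\omega+1=0,$$
and both satisfy (5). The positive system is now unique, so $\omega$ is an invariant of the pair. There are therefore two models.

### 8.4. The $\rho_i$ are disjoint, and no tail survives on $S$

By the intersection rules, those $\rho_i$ which are translates have their projections to the $A_2$ plane in one closed Weyl chamber. Define a positive system by intersecting with $\sum\rho_i$ plus a small general ample class. It contains the $-2$ curves, and in it all these $\rho_i$ have level 0. Thus each $\rho_i$ is $v_i$ or some $e_{li}$.

Let $h_{il}$ be the height of the tower at $\rho_i$ if this line exists and meets $N_l$, and 0 otherwise. If some $\rho_i=v_i$, disjointness holds exactly when all the $\rho$'s meet $N_i$. If there is no $v_i$, it is automatic. These are the models $\mathcal H_2(h)$, each parametrized by an open set of pairs $(\gamma,m)$.

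*Proof of Theorem 1.2.* Sections 4–8 exhaust the possibilities, construct each family, and show that it is irreducible and consists of minimal pairs.

The type, the parameters and the roles of the arms were read off from canonical blow-downs and rulings. The only freedom was the numbering of the arms in the symmetric configurations, which are those listed in Section 1. So distinct models are disjoint.

Finally, $-1$ curves and their contractions extend to small deformations. The blow-downs, towers, cuts and prescribed fibres therefore persist, and a small deformation lies in the same family. ∎

## 9. Number of smoothing components

We need one more family of pairs. If an arm disappears in passing to $\Gamma(k)$, we keep its point $P_i\in C$ as a marking.

**Lemma 9.1.** *Let $k$ be definite. Affine $\Gamma(k)$ pairs with $K+\lambda C\equiv0$ on $\bar Z$, for some $\lambda>1$, exist exactly when $X(k)$ is of class T. They then form an irreducible family.*

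*Proof.* The divisor defining $X(k)$ is at least $D$, so $X(k)$ is rational. As in Proposition 2.2, an affine pair gives a graded smoothing of $X(k)$. Its total space is $\mathbb Q$-Gorenstein exactly when $K$ is proportional to $C$. The inequality $\lambda>1$ then means $\chi<0$, that is, $X(k)$ is a quotient singularity.

By [KSB, §3], a quotient singularity with a $\mathbb Q$-Gorenstein smoothing is of class T. It has the form $\{f=0\}/\mathbb Z_n$, with $f$ the equation of a rational double point, and the smoothing is the quotient of an invariant deformation of $f$.

The graded smoothings in question are thus $\{f+tg=0\}/\mathbb Z_n$, where $g(x,y,z,t)$ is invariant and homogeneous of degree $\deg f-1$. They are parametrized by an open subset of a vector space, which contains $g=t^{\deg f-1}$. The resulting surfaces are rational because $-K$ is ample. ∎

### 9.1. From a pair to its data

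Let $(Z,E)$ be a very general affine $\Gamma$ pair. Let $\lambda\ge1$ be the least number for which $K+\lambda C$ is pseudoeffective on $\bar Z$. Since $C$ is ample, a $(K+\lambda C)$-negative ray is also $(K+C)$-negative. Contracting such rays gives $\bar Z\to\bar Z'$, with $K+\lambda C$ nef on $\bar Z'$.

By Lemma 3.1, each step contracts a free curve, followed by $-1$ curves in an arm. In reverse, every centre is a node or a smooth point of the boundary. No centre lies on a free curve created earlier. Otherwise, moving that centre along the boundary would give a deformation to which the strict transform of the free curve does not extend.

So the free curves are disjoint $-1$ curves on $Z$, and may be contracted first. This lowers $b$ to a definite array $k$, and $(Z',E')$ is an affine $\Gamma(k)$ pair. It is very general, because its deformations lift to $Z$. There are three cases.

**$\lambda=1$.** The pair $(Z',E')$ is minimal. It has $\chi\geq0$, hence three arms. Sections of $2K+C$ on $\bar Z'$ pull back to sections of $2K+C$ on $\bar Z$, since the contractions are $(K+C)$-negative. By Lemma 2.1, $|2K+E'|=\emptyset$. Theorem 1.2 gives data of kind (3).

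**$\lambda>1$, and $K+\lambda C\equiv0$ on $\bar Z'$.** By Lemma 9.1, $X(k)$ is of class T. On $\bar Z$ we have
$$K+\lambda C\equiv\sum_A(1-c_{ij})A,\tag{6}$$
where $A$ runs over the contracted free curves and $E_{ij}$ is the curve that $A$ meets. The contractions were $(K+\lambda C)$-negative, so the coefficients are positive. We get data of kind (2).

**$\lambda>1$, and $K+\lambda C\not\equiv0$ on $\bar Z'$.** This class is nef and not big. By the rationality and base point free theorems it defines a ruling, whose fibre $F$ has $\lambda\, C\cdot F=2$. So $\lambda=2$ and $C$ is a section.

In this last case we redefine $k$, using the ruling of $Z$ itself. Since the pair is affine, each singular fibre consists of an arm and curves meeting that arm once. Contract it onto $E_{i1}$. The argument above shows that the curves not in $E$ are free, and that contracting them leaves three zero chains $k_i$.

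On the resulting ruled surface, $K+2C\equiv(d-5)F$. Let a free curve $A$ have discrepancy $\epsilon_A$ over this surface, and multiplicity $m_A$ in its fibre. Then $\epsilon_A-m_A$ is the log discrepancy, with respect to that fibre, of the curve $E_{ij}$ meeting $A$. It is 0 for $j=1$ and positive otherwise. On $\bar Z$ we have $K+2C\equiv(d-5)F+\sum\epsilon_AA$, so the positive part of its Zariski decomposition is $\delta F$, where
$$\delta=d-5+\sum_{i=1}^3\ \min_{A\text{ in fibre }i}\frac{\epsilon_A}{m_A}\ \ge\ d-2.\tag{7}$$
Equality holds exactly when $k_{i1}<b_{i1}$ for all $i$. As $\delta>0$, we get data of kind (1).

### 9.2. From the data to a component

Given data of kind (1), (2) or (3), start respectively with

- a ruled surface with three fibres and a section of square $d-3$;
- a pair from Lemma 9.1;
- a member of the Basic Model.

Blow up to reach the weights $k$, and then blow up $b_{ij}-k_{ij}$ distinct points of $E_{ij}$ which are smooth on the boundary. This gives an irreducible family of $\Gamma$ pairs, with the stated value of $\mu$. It is stable under small deformation, since the starting family is and $-1$ curves persist.

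On any member, $K+\lambda C$ is a nef class plus an effective combination of the free curves, where $\lambda=2$, $c_0$ or 1 respectively. For kinds (1) and (2) this is (7) and (6). For kind (3), every free curve has positive coefficient because $(\bar Z',C)$ is plt. So no $-1$ curve is disjoint from $E$, and by Lemma 2.3 the family has affine members.

These expressions are Zariski decompositions. On an affine member they show that $\lambda$ is the number defined in 9.1, and they recover the data. For kind (1), the positive part gives the ruling, and hence $k$. For kinds (2) and (3), the negative part gives the free curves, hence $k$ and $(Z',E')$.

*Proof of Theorem 1.3.* By Proposition 2.2, each datum determines a non-empty, irreducible, open constructible subset of $\mathfrak B^0$. These finitely many subsets are disjoint by 9.2, and their union is dense by 9.1. Their closures are therefore the irreducible components of $\mathfrak B$, each occurring once. ∎

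**Example 9.2.** Suppose the three arms of $X$ are single $-3$ curves, so that $b_i=(2,2)$. The only zero chain is $(1,1)$. The definite chains are $(2,2),(2,1),(1,2)$, with $\theta=2/3,1,2$.

For $d=4$, $X$ is $\mathcal W(0,0,0)$. There is one datum of kind (1), one of kind (2), with $X(k)$ of graph $[4]$, and two of kind (3). The four components have $\mu=4,3,0,0$.

For $d=2$, kind (1) is empty. The graphs of class T among the $X(k)$ are $[2]$, $[3,2,3]$, $[3,3]$ and $[4]$. The last two use an arm $(1,2)$ with $c_{i1}=1$, and are excluded. The graph $[3,2,3]$ occurs three times, and the only datum of kind (3) is $\mathcal H_2(0)$. The five components have $\mu=4,3,3,3,2$.

**Remark 9.3.** The condition $|2K+E|=\emptyset$ in Theorem 1.2 cannot be replaced by rationality of the singularity. Take a nodal cubic and three general concurrent lines. Blow up the node, the triple point, and eight of the nine points where the lines meet the cubic. This gives a pair with $d=2$ and arms $[2,3],[3],[3]$. The corresponding singularity is rational, since its divisor $D$ is at least that of $E_6$. On $V$ the cubic is anticanonical, so $(**)$ holds and the pair is minimal, as are its very general deformations. But $\mu=6$.
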